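# Tight Comparative Analysis of Classical and Quantum Algorithms for Solving the Heat Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Solvers for the heat equation are commonly compared on a benchmark of Linden, Montanaro and Shao: given integrals of the initial data, estimate the heat in a region to additive error $\epsilon$. The best quantum runtime reported for it is $\widetilde O(\epsilon^{-1})$, and a recent survey found that newer quantum solvers still lose to the Fast Fourier Transform in one dimension. We determine the complexity of this benchmark in every fixed dimension $d$, with integrals taken over boxes. Under the benchmark's smoothness assumption, the optimal number of queries is $\Theta(\epsilon^{-d/(d+4)})$ for deterministic algorithms, $\Theta(\epsilon^{-2d/(3d+8)})$ for randomized algorithms, and $\Theta(\epsilon^{-d/(2d+4)})$ for quantum algorithms. The runtimes, including classical extraction, agree with these bounds up to logarithmic factors. There is thus a quantum speedup in every dimension, including one, but it is never quadratic. We also treat initial data with no smoothness, recovery of the whole solution, and growing dimension.

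## 1 Introduction

A comparison between quantum and classical solvers for partial differential equations is meaningful only if both receive the same input and return the same output. Linden, Montanaro and Shao [LMS22] set up such a comparison for the heat equation

$$
\frac{\partial u}{\partial t}=\alpha\left(\frac{\partial^2u}{\partial x_1^2}+\dots+\frac{\partial^2u}{\partial x_d^2}\right),\qquad u(x,0)=u_0(x), \tag{1}
$$

with periodic boundary conditions. Their task is to estimate $H_S(t)=\int_S u(x,t)\,dx$ to additive error $\epsilon$. They assume that $u_0$ has bounded fourth derivatives and that its integrals over regions are available to every algorithm. Their best quantum algorithm takes time $\widetilde O(\epsilon^{-1})$. Their best classical algorithms take time $\widetilde O(\epsilon^{-d/2})$, using the Fast Fourier Transform (FFT), and $\widetilde O(\epsilon^{-2})$, using random walks.

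Tseng, Chouhan and Cupidon [TCC25] tested the later solvers of [CAS+22] and [OSK23] on this benchmark. They found that both cost at least about $1/\epsilon$ once read-out is included, so neither beats the FFT in one dimension. The recent multilevel algorithm of Li [Li26] handles more general equations and observables, again at cost $\widetilde O(\epsilon^{-1})$.

The theory of numerical integration gives a stronger baseline. At a fixed time, $H_S(t)$ is the integral of $u_0$ against a known smooth function. If only point values of $u_0$ are used and all its fourth derivatives are bounded, the optimal cost is of order $\epsilon^{-2d/(d+8)}$ for randomized algorithms [Bak59] and $\epsilon^{-d/(d+4)}$ for quantum algorithms [Nov01]. The benchmark, however, supplies integrals as well as point values. We show that integrals over boxes improve these exponents, and we determine by how much. Our results are the following.

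1. **Optimal complexity in fixed dimension** (Theorems 5 and 9). For data with $r$ bounded derivatives, the optimal number of box queries is
$$
\Theta\big(\epsilon^{-1/(1+r/d+\beta)}\big),
$$
where $\beta=0,\tfrac12,1$ for deterministic, randomized and quantum algorithms respectively. The benchmark has $r=4$. The algorithms use polylogarithmic space and no quantum random access memory.

2. **Rough data and the full solution** (Theorem 6 and Corollary 7). With no smoothness at all, the three exponents are $1$, $2/3$ and $1/2$. For smooth data, the entire function $u(\cdot,t)$ can be recovered at the same order of cost as the single number $H_S(t)$.

3. **Growing dimension** (Theorem 10). For fixed $t$ and a box occupying a fixed fraction of the domain, a classical algorithm runs in time $\mathrm{poly}(d)\,\widetilde O(\epsilon^{-1})$. A quantum algorithm runs in time $\mathrm{poly}(d)\,\widetilde O(\epsilon^{-2/3})$.

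Several ingredients are established ideas. Computing a main part exactly and estimating the remainder goes back to [Bak59], and to [Nov01, Hei03] in the quantum setting. For $d=1$, our smooth upper bounds amount to applying that work to the primitive of $u_0$, and the randomized rough case is close to [Nov92]. Our step functions are of the kind used in average-interpolating wavelets [Don94]. Our index sets are sparse grids [Smo63], optimized for a combination of mixed and isotropic smoothness as in [GK00, Dun16]. Quantum integration under mixed smoothness is studied in [KU26].

Two further works are related in spirit. Herbert [Her21] questioned quantum Monte Carlo speedups by charging for the integrals used in state preparation, whereas we give those integrals to both sides. Gopalan et al. [GMR+25] obtained classical $1/\epsilon$ and $\epsilon^{-2/3}$ scalings for estimating expectations, with communication as the cost. To our knowledge, the optimal rates for box queries in general dimension, and the resulting classification of the benchmark, are new.

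## 2 Methods

### 2.1 Benchmark and Input Model

#### 2.1.1 Queries and Smoothness

We rescale the domain to the torus $[0,1)^d$. The initial data $u_0$ is a probability density, and we write $\mu(B)=\int_Bu_0$. A *box* is a product of intervals. The region $S=\prod_iS_i$ is a box with sides $S_i=[a_i,b_i)$. An algorithm knows $\alpha$, $t>0$ and $S$, and must be within $\epsilon$ of $H_S(t)$ with probability at least $0.99$.

A *query* returns $\mu(B)$ for a box $B$. Quantum algorithms may query in superposition through the usual reversible oracle. Query counts are worst case, and runtime counts queries together with bit operations or gates. Our algorithms query only dyadic boxes and read polylogarithmically many digits of each answer.

For an integer $r\ge1$, let $\mathcal F_r(\zeta)$ be the set of periodic densities whose pure derivatives up to order $r$ are continuous and satisfy $|\partial_i^ru_0|\le\zeta$ for every $i$. We put $\sigma=r/d$. The data allowed in [LMS22] lie in $\mathcal F_4(\zeta)$, and they include the hard instances of Section 2.3.

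**Remark.** The assumption in [LMS22] grants integrals over *all* regions, so our upper bounds hold in that model. A lower bound needs some restriction on the regions. Otherwise one query to a finely perforated set, whose local volume fraction is the function $\phi$ below, gives $H_S(t)$ to any accuracy. Boxes are the natural restriction, since they suffice for sampling from $u_0$ and for the state preparation of [GR02].

#### 2.1.2 Moving the Evolution onto the Observable

The periodic heat kernel in one dimension is

$$
G_t(x)=\sum_{k\in\mathbb Z}\frac{e^{-(x+k)^2/(4\alpha t)}}{\sqrt{4\pi\alpha t}}=\sum_{\xi\in\mathbb Z}e^{-4\pi^2\alpha t\xi^2}e^{2\pi \mathrm i\xi x}. \tag{2}
$$

Since the solution of (1) is the convolution of $u_0$ with a product of these kernels,

$$
H_S(t)=\int u_0\,\phi,\qquad \phi(x)=\prod_{i=1}^d\phi_i(x_i),\qquad \phi_i(x)=\int_{S_i}G_t(y-x)\,dy. \tag{3}
$$

We call a product of real $C^1$ functions *$V$-admissible* if there are probability densities $\rho_i\ge1/3$ on $[0,1)$ with

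$$
|\phi_i|\le V,\qquad |\phi_i'|\le V\rho_i .
$$

For (3) we have $\phi_i'(x)=G_t(x-a_i)-G_t(x-b_i)$. Hence $\phi$ is $3$-admissible for every $t$ and $S$, with

$$
\rho_i(x)=\tfrac13\big(1+G_t(x-a_i)+G_t(x-b_i)\big).
$$

#### 2.1.3 Mean Estimation

Throughout, $\beta$ is $0$, $1/2$ or $1$ according to whether the algorithm is deterministic, randomized or quantum.

**Fact 1.** *Let $X$ be the output of a randomized procedure, which a quantum algorithm may run coherently.*

*(a) If $|X|\le1$, then $O(n)$ runs estimate $\mathbb EX$ to error $n^{-\beta}$.*

*(b) If $\mathbb EX^2\le s^2$ for a known $s$, and $\beta\in\{1/2,1\}$, then $\widetilde O(n)$ runs estimate $\mathbb EX$ to error $sn^{-\beta}$.*

*Both succeed with probability $0.99$. A further factor $O(\log(1/\delta))$ in the number of runs reduces the failure probability to $\delta$.*

For $\beta=0$ the estimate is simply $0$, and for $\beta=1/2$ this is Chebyshev's inequality. The quantum statements are amplitude estimation [BHMT02] and the mean estimators of [Mon15].

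### 2.2 Sparse-Grid Method

We expand $\phi$ in step functions, so that every term can be integrated against $u_0$ with a constant number of queries. The large terms are summed exactly, and a single mean estimation handles all the others. In this section $d$, $r$ and $\zeta$ are fixed, $C$ denotes constants depending only on $d$ and $r$, and logarithms are to base two.

#### 2.2.1 Spatial Discretization

Let $q\ge r$ be a power of two. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$. Put $\mathcal C_0=\mathcal D_0$ and $\mathcal C_j=\mathcal D_{j-1}$ for $j\ge1$. Then $\mathcal C_j$ partitions $[0,1)$ into at most $2^j$ intervals of length at most $2^{1-j}$. We write $\rho(I)=\int_I\rho$.

**Lemma 2.** *Let $f\in C^1[0,1]$ satisfy $|f|\le V$ and $|f'|\le V\rho$ for a probability density $\rho$. Then $f=\sum_{j\ge0}g_j$ uniformly, where for each $I\in\mathcal C_j$:*

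*(i) $g_j$ is constant on each of the $2q$ equal parts of $I$;*

*(ii) $|g_j|\le KV\rho(I)$ on $I$, with $K$ depending only on $q$;*

*(iii) if $j\ge1$, then $\int_Ig_jP=0$ for every polynomial $P$ of degree less than $q$.*

*Proof.* Split an interval $I$ into $q$ equal parts. A polynomial of degree less than $q$ whose integral vanishes on every part has $q$ zeros, so it is zero. The pairing between such polynomials and step functions on the parts is therefore nondegenerate. Hence there is a unique step function $Q_If$ on these parts with

$$
\int_I(f-Q_If)P=0\qquad\text{whenever }\deg P<q .
$$

The map $Q_I$ is linear and fixes constants. By rescaling, its norm on $L^\infty(I)$ is a constant $K_0$ depending only on $q$. Subtracting a value of $f$ gives, on $I$,

$$
|f-Q_If|\le(1+K_0)\operatorname{osc}_If\le(1+K_0)V\rho(I). \tag{4}
$$

Let $Q_jf$ equal $Q_If$ on each $I\in\mathcal D_j$. Set $g_0=Q_0f$ and $g_j=Q_jf-Q_{j-1}f$. Uniform convergence follows from the first inequality in (4), and (i) is immediate. Property (ii) holds with $K=2(1+K_0)$, by (4) for $j\ge1$ and by $|g_0|\le K_0V$ for $j=0$. For (iii), both $f-Q_{j-1}f$ and $f-Q_jf$ are orthogonal to $P$ on $I\in\mathcal D_{j-1}$. ∎

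Now let $\phi$ be $V$-admissible, and apply the lemma to each $\phi_i$ to obtain functions $g_{i,j}$. For a *level* $\mathbf j\in\mathbb N_0^d$ and a *cell* $R=\prod_iI_i$ with $I_i\in\mathcal C_{j_i}$, define

$$
T(\mathbf j,R)=\int_Ru_0(x)\prod_{i=1}^dg_{i,j_i}(x_i)\,dx,\qquad \rho(R)=\prod_{i=1}^d\rho_i(I_i).
$$

By (i), each term $T(\mathbf j,R)$ is a known linear combination of $(2q)^d$ queries. Level $\mathbf j$ has at most $2^{|\mathbf j|_1}$ cells, and their weights $\rho(R)$ sum to one.

Suppose $\mathbf j\ne0$, and choose $i$ with $j_i=|\mathbf j|_\infty$. With the other variables held fixed, (iii) lets us subtract from $u_0$ its Taylor polynomial of degree $r-1$ in $x_i$. The remainder is at most $\zeta|I_i|^r\le\zeta2^{r-r|\mathbf j|_\infty}$. Using (ii) and $|R|\le2^{d-|\mathbf j|_1}$, we obtain

$$
|T(\mathbf j,R)|\le A\,w_{\mathbf j}\,\rho(R),\qquad w_{\mathbf j}=2^{-|\mathbf j|_1-r|\mathbf j|_\infty},\qquad A=2^{r+d}(KV)^d\zeta. \tag{5}
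$$

The partial sums over $|\mathbf j|_\infty\le J$ of the products $\prod_ig_{i,j_i}$ converge uniformly to $\phi$. Therefore

$$
\int u_0\,\phi=\sum_{\mathbf j}\sum_RT(\mathbf j,R), \tag{6}
$$

and the series converges absolutely by (5).

#### 2.2.2 Selecting the Large Terms

Write $\ell=|\mathbf j|_1$ and $\eta=d|\mathbf j|_\infty-|\mathbf j|_1\ge0$. The integer $\eta$ measures how far the cells of level $\mathbf j$ are from being cubes. In these variables $w_{\mathbf j}=2^{-(1+\sigma)\ell-\sigma\eta}$. Put $\theta=\sigma/(2+\sigma)$, and for $n\ge1$ define

$$
\mathcal H_n=\{\mathbf j:\ \ell\le\log n-\theta\eta\}.
$$

This set always contains $\mathbf j=0$.

**Lemma 3.** *The levels in $\mathcal H_n$ have at most $Cn$ cells in total, and $\sum_{\mathbf j\notin\mathcal H_n}w_{\mathbf j}\le Cn^{-1-\sigma}$.*

*Proof.* The pair $(\ell,\eta)$ determines $|\mathbf j|_\infty$, and every $j_i$ lies between $|\mathbf j|_\infty-\eta$ and $|\mathbf j|_\infty$. So at most $(\eta+1)^d$ levels share a given pair. Let $Z=\sum_{\eta\ge0}(\eta+1)^d2^{-\theta\eta}$, which is finite. The number of cells is at most

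$$
\sum_{\eta\ge0}(\eta+1)^d\sum_{0\le\ell\le\log n-\theta\eta}2^\ell\le2Zn .
$$

Since $\sigma-(1+\sigma)\theta=\theta$, the total weight of the other levels is at most

$$
\sum_{\eta\ge0}(\eta+1)^d2^{-\sigma\eta}\sum_{\ell>\log n-\theta\eta}2^{-(1+\sigma)\ell}\le2Zn^{-1-\sigma}. \qquad∎
$$

#### 2.2.3 Classical Extraction

**Proposition 4.** *Let $u_0\in\mathcal F_r(\zeta)$, let $\phi$ be $V$-admissible, and let $n\ge1$ be an integer. Then $Cn$ queries estimate $\int u_0\phi$ to error $CV^d\zeta\,n^{-1-\sigma-\beta}$.*

*Proof.* Put $J=\lceil(2+\sigma)\log n\rceil$. We divide (6) into three parts.

First, we sum the terms with $\mathbf j\in\mathcal H_n$ exactly. By Lemma 3 this takes $Cn$ queries.

Second, we discard the levels with $|\mathbf j|_\infty>J$. By (5) they contribute at most

$$
A2^{-J}\sum_{\mathbf j}2^{-|\mathbf j|_1}\le2^dAn^{-2-\sigma}.
$$

Third, let $W\le Cn^{-1-\sigma}$ be the sum of $w_{\mathbf j}$ over the finitely many levels that remain. Draw one of these levels with probability $w_{\mathbf j}/W$, draw a cell $R$ of that level with probability $\rho(R)$, and output

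$$
X=\frac{T(\mathbf j,R)}{A\,w_{\mathbf j}\,\rho(R)}.
$$

One run makes $(2q)^d$ queries, and $|X|\le1$ by (5). The remaining terms sum to exactly $AW\,\mathbb EX$. Fact 1(a) estimates this quantity to error $AWn^{-\beta}$ with $O(n)$ runs. ∎

#### 2.2.4 Complexity Analysis

We now count the operations other than queries when $\phi$ is given by (3). The step heights are linear combinations of moments of $\phi_i$ over dyadic intervals of length at least $2^{-J}$. These moments and the masses $\rho_i(I)$ are found by integrating (2) term by term, using the first series when $\alpha t\le1$ and the second otherwise. Each term has a closed form in elementary functions and the error function, and $O(\sqrt b)$ terms give $b$ bits.

Every denominator in the algorithm is at least $n^{-O(1)}$, because $\rho_i\ge1/3$ and $J=O(\log n)$. Working with $O(\log n)$ bits therefore changes the value and the distribution of $X$ by at most any prescribed inverse power of $n$. After rounding, we clip $X$ to $[-1,1]$.

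The level $\mathbf j$ is drawn from a list of polylogarithmic length, and each $I_i$ is drawn by bisection. One run thus uses polylogarithmically many random bits and gates, and it can be made reversible at the same cost. The exact terms are added one at a time, so they need not be stored. Choosing $n$ to make the error in Proposition 4 at most $\epsilon$ gives our main upper bound.

**Theorem 5.** *Fix $d$, $r$ and $\zeta$. For every $u_0\in\mathcal F_r(\zeta)$, every $t>0$ and every box $S$, the heat $H_S(t)$ can be estimated to error $\epsilon$ with*

$$
O\big(\epsilon^{-1/(1+r/d+\beta)}\big)
$$

*queries. The constant does not depend on $t$ or $S$. The runtime is larger by at most a polylogarithmic factor, and the space is polylogarithmic in $1/\epsilon$.*

#### 2.2.5 Rough Data and the Full Solution

**Theorem 6.** *Fix $d$ and $t>0$. For an arbitrary probability density $u_0$, the heat $H_S(t)$ can be estimated to error $\epsilon$ in time $\widetilde O(\epsilon^{-1/(1+\beta)})$.*

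*Proof.* Use Lemma 2 with $q=1$, $\rho_i=1$ and $V=\|G_t\|_\infty\ge1$. Property (ii) gives

$$
|T(\mathbf j,R)|\le A_02^{-|\mathbf j|_1}\mu(R),\qquad A_0=(2KV)^d,
$$

so (6) still holds. At most $(\ell+1)^{d-1}$ levels have $|\mathbf j|_1=\ell$. Sum the levels with $\ell\le\log n$ exactly, using $\widetilde O(n)$ queries. Discard those with $\ell>2\log n$, at an error of $\widetilde O(n^{-2})$.

The remaining weights $2^{-|\mathbf j|_1}$ have sum $W=\widetilde O(1/n)$. Draw $\mathbf j$ in proportion to its weight. Then draw $R$ with probability $\mu(R)$ by bisection, which takes $O(\log n)$ queries. The output $X=T(\mathbf j,R)/(A_02^{-|\mathbf j|_1}\mu(R))$ lies in $[-1,1]$, so Fact 1(a) gives total error $\widetilde O(n^{-1-\beta})$.

Cells with $\mu(R)<n^{-4}$ have total mass at most $n^{-2}$ on each of these levels, and we may set $X=0$ on them. Then $O(\log n)$ bits of precision again suffice. ∎

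**Corollary 7.** *Fix $d$, $r$, $\zeta$ and $t>0$. For $u_0\in\mathcal F_r(\zeta)$, one can output a trigonometric polynomial that is uniformly within $\epsilon$ of $u(\cdot,t)$, using $O(\epsilon^{-1/(1+r/d+\beta)})$ queries.*

*Proof.* We have $u(x,t)=\sum_{\xi\in\mathbb Z^d}e^{-4\pi^2\alpha t|\xi|^2}\hat u_0(\xi)e^{2\pi \mathrm i\xi\cdot x}$. Put $\langle\xi\rangle=1+|\xi|_\infty$. Each coefficient $\hat u_0(\xi)$ is a combination of $2^d$ integrals of $u_0$ against products of sines and cosines, and these products are $2\pi\langle\xi\rangle$-admissible.

Apply Proposition 4 to these integrals with budget $n_\xi=\lfloor n\langle\xi\rangle^{-d-1}\rfloor$. Take medians to reduce the failure probability to $c\langle\xi\rangle^{-d-1}$ for a small constant $c$. If $n_\xi=0$, use the estimate $0$, whose error is at most one. In both cases the error in $\hat u_0(\xi)$ is $O(\langle\xi\rangle^Cn^{-1-\sigma-\beta})$.

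Summing against the Gaussian factor gives uniform error $O(n^{-1-\sigma-\beta})$. The series $\sum_\xi\langle\xi\rangle^{-d-1}\log(2\langle\xi\rangle)$ converges, so the total cost is $O(n)$ and the total failure probability is at most $0.01$. ∎

This output gives the heat in every measurable region at once, so $S$ need not be a box.

### 2.3 Lower Bounds

The difficulty is that a box can meet many parts of the domain, and an exact answer could reveal information about all of them. We use perturbations that a box can detect only at its corners.

Fix $t>0$ and a box $S$ with $0<|S_i|<1$ for every $i$. We allow $r=0$, which stands for arbitrary densities. We also strengthen the oracle. A query may now return a point value $u_0(x)$, or the integral $\int_BF(u_0)$ for any box $B$ and continuous function $F$, to any precision. This includes the integrals of $u_0^2$ assumed in [LMS22].

#### 2.3.1 Hard Initial Data

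The first Fourier coefficient of $\phi_i$ is nonzero, so $\phi_i$ is smooth, periodic and nonconstant. Hence there are $c,\lambda>0$ and intervals $E_i\subset(0,1)$ of length $\lambda$ on which $\phi_i'\ge c$. Let $N$ be a $d$-th power. Divide $\prod_iE_i$ into $N$ cubes with centres $z_\nu$ and side $h=\lambda N^{-1/d}$.

Choose a nonzero smooth odd function $\psi$ supported in $(-1/2,1/2)$, with $0\le\psi\le1$ on $[0,1/2]$. Define $\psi_\nu(x)=\prod_i\psi((x_i-z_{\nu,i})/h)$. Because $\psi$ is odd,

$$
\int\psi_\nu\,\phi=\prod_{i=1}^d\int_0^{h/2}\psi(y/h)\big[\phi_i(z_{\nu,i}+y)-\phi_i(z_{\nu,i}-y)\big]\,dy\ \ge\ c_1h^{2d},
$$

where $c_1=\big(2c\int_0^{1/2}y\psi(y)\,dy\big)^d$. Choose $\gamma_\nu\in(0,1]$ so that $\gamma_\nu\int\psi_\nu\phi=c_1h^{2d}$. For $s\in\{-1,1\}^N$, let

$$
u_0^s=1+\delta h^r\sum_\nu s_\nu\gamma_\nu\psi_\nu .
$$

Each $\psi_\nu$ has integral zero, and their supports are disjoint. For a small constant $\delta>0$, independent of $N$, every $u_0^s$ is therefore a smooth density with values in $[1/2,3/2]$. All its partial derivatives of orders $1$ to $r$ are bounded by $\zeta$. By (3), its heat is

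$$
H_S(t)=|S|+c_2N^{-2-\sigma}\sum_\nu s_\nu,\qquad c_2=\delta c_1\lambda^{r+2d}. \tag{7}
$$

#### 2.3.2 Information in a Query

**Lemma 8.** *The answer to any query on $u_0^s$ depends on at most $2^d$ of the signs $s_\nu$, at positions determined by the query.*

*Proof.* A point value depends on at most one sign. Consider $\int_BF(u_0^s)$ with $B=\prod_iB_i$. The sign $s_\nu$ can affect only the contribution of cube $\nu$.

Suppose that, for some $i$, neither endpoint of $B_i$ lies in the open $i$-th side of that cube. Then $B_i$ either misses this open side or contains it. In the first case the cube contributes nothing. In the second case, reflect coordinate $i$ about the centre of the cube. This preserves the intersection of $B$ with the open cube and changes the sign of $\psi_\nu$. So the contribution is the same for both values of $s_\nu$.

Thus $s_\nu$ matters only if, for every $i$, the open $i$-th side of cube $\nu$ contains an endpoint of $B_i$. At most $2^d$ cubes have this property. ∎

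If the corners of the cubes lie on a fixed uniform grid, these reflections preserve the grid. The lemma then also covers sums over the grid points in a box, which [LMS22] use for their discretization.

#### 2.3.3 Complexity Analysis

**Theorem 9.** *Fix $d\ge1$, $r\ge0$, $\zeta>0$, $t>0$ and a box $S$ with $0<|S_i|<1$ for all $i$. Any algorithm that estimates $H_S(t)$ to error $\epsilon$ on all the densities above makes*

$$
\Omega\big(\epsilon^{-1/(1+r/d+\beta)}\big)
$$

*queries, even if it is adaptive and uses the stronger oracle.*

*Proof.* Let $N$ be the largest $d$-th power with $\epsilon\le\frac14c_2N^{-1-\sigma-\beta}$. Then $N=\Theta(\epsilon^{-1/(1+\sigma+\beta)})$, and we may assume $N\ge32$. By (7), the algorithm estimates $\sum_\nu s_\nu$ to within $N^{1-\beta}/4$.

By Lemma 8, a classical query can be simulated by reading $2^d$ signs. A quantum query can be simulated with $2^{d+1}$ quantum queries to $s$: read the relevant signs, compute the answer, and uncompute the signs. It remains to show that at least $N/2$ queries to $s$ are needed in each model.

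*Deterministic.* If at most $N/2$ signs are read, two inputs consistent with them have sums differing by at least $N$. No estimate is within $N/4$ of both.

*Randomized.* Take $s$ uniformly at random, and condition on the algorithm's random choices and on the signs it reads. If it reads at most $N/2$, the others remain independent and uniform. Their sum takes any given value with probability at most $\sqrt{2/N}$. An interval of length $\sqrt N/2$ contains at most $\sqrt N/4+1$ possible values. The success probability is therefore at most $\sqrt2/4+\sqrt{2/N}<2/3$.

*Quantum.* An estimate within $1/4$ determines the sum exactly, and hence the parity of the number of negative signs. Computing the parity of $N$ bits with bounded error requires $N/2$ quantum queries [BBC+01]. ∎

Theorem 5 and Corollary 7 are thus optimal up to constant factors, and Theorem 6 is optimal up to logarithmic factors.

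### 2.4 Haar Sampling Method

The constants in Section 2.2 grow at least exponentially with $d$. Our second method gives up part of the gain in $\epsilon$ in exchange for polynomial dependence on $d$. It assumes only that $\|u_0\|_2\le M$. The first-derivative bound $|\partial_iu_0|\le\zeta$ in [LMS22] implies $u_0\le1+d\zeta$, so for the benchmark we may take $M=\sqrt{1+d\zeta}$. Define

$$
\kappa_t=4\pi\sum_{\xi\ge1}\xi e^{-4\pi^2\alpha t\xi^2},\qquad \Gamma=\max\big\{1,\ |S|^{1-8\kappa_t}\big\}.
$$

By (2), $\|G_t'\|_\infty\le\kappa_t$. If $\alpha t\ge1/8$, then $8\kappa_t<1$, and so $\Gamma=1$ for every box.

#### 2.4.1 Expanding the Observable

The Haar basis of $L^2[0,1)$ consists of the constant $1$ and the functions $\chi_I=|I|^{-1/2}(\mathbf 1_{I^{\rm left}}-\mathbf 1_{I^{\rm right}})$ for dyadic $I$. Let $\chi_\omega$ denote its tensor products. The *order* of $\omega$ is the number of nonconstant factors. Put $c_\omega=\langle\phi,\chi_\omega\rangle$ and $y_\omega=\langle u_0,\chi_\omega\rangle$. Then

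$$
H_S(t)=\sum_\omega c_\omega y_\omega,\qquad \sum_\omega y_\omega^2\le M^2 .
$$

A coefficient $y_\omega$ of order $k$ costs $2^k$ queries.

Since $1-\phi_i$ is the convolution of $G_t$ with the indicator of the complement of $S_i$,

$$
\|\phi_i'\|_\infty\le D_i:=\kappa_t(1-|S_i|)+\frac1{8d}.
$$

The term $1/(8d)$ serves only to keep denominators away from zero. Integration by parts gives $|\langle\phi_i,\chi_I\rangle|\le\frac14D_i|I|^{3/2}$, and $\langle\phi_i,1\rangle=|S_i|$. Let $v_\omega\ge|c_\omega|$ be the product of these bounds over all coordinates. Let $\Lambda_k$ be the sum of $v_\omega$ over the indices of order $k$. Since $\sum_I\frac14|I|^{3/2}=\frac14\sum_{j\ge0}2^{-j/2}<1$,

$$
\sum_k8^k\Lambda_k\le\prod_{i=1}^d\big(|S_i|+8D_i\big)\le(1+1/d)^d\,\Gamma\le3\Gamma. \tag{8}
$$

The middle step uses $x+z(1-x)\le\max\{1,x^{1-z}\}$ for $0<x\le1$ and $z\ge0$. For $z\ge1$ this follows from $1-x\le\ln(1/x)$, and for $z<1$ it is clear.

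#### 2.4.2 Complexity Analysis

**Theorem 10.** *For every $d$, every $t>0$, every box $S$ and every density with $\|u_0\|_2\le M$, the heat $H_S(t)$ can be estimated to error $\epsilon$ with*

$$
\widetilde O\big(M\Gamma/\epsilon\big)\ \text{ randomized queries}\qquad\text{or}\qquad\widetilde O\big((M\Gamma/\epsilon)^{2/3}\big)\ \text{ quantum queries}.
$$

*The runtime is larger by a factor $\widetilde O(d)$. Here $\widetilde O$ hides only powers of $\log(dM\Gamma/\epsilon)$.*

*Proof.* Let $n=4^{k_0}$, and put $n_k=4^{k_0-k}$ for $0\le k\le k_0$. By (8) and $|y_\omega|\le M$, the orders above $k_0$ contribute at most $3M\Gamma8^{-k_0}=3M\Gamma n^{-3/2}$. We discard them.

We also discard every index that uses an interval shorter than $n^{-3}$. Within order $k$, these carry at most a fraction $kn^{-3/2}$ of $\Lambda_k$, so they contribute at most $3M\Gamma n^{-3/2}$ in total. From now on $\Lambda_k$ denotes the sum over the retained indices, and (8) remains true.

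Fix $k\le\min\{k_0,d\}$. Call an index of order $k$ *heavy* if $v_\omega\ge\Lambda_k/n_k$, and *light* otherwise. There are at most $n_k$ heavy indices. With high probability, all of them appear among $O(n_k\log n)$ independent draws from the distribution $v_\omega/\Lambda_k$. We remove duplicates and sum their terms exactly.

For the light terms, draw $\omega$ from the same distribution. Output $Y=\Lambda_kc_\omega y_\omega/v_\omega$ if $\omega$ is light, and $Y=0$ otherwise. Then $\mathbb EY$ is the sum of the light terms. As in Stechkin's inequality,

$$
\mathbb EY^2\le\Lambda_k\sum_{\omega\text{ light}}v_\omega y_\omega^2\le\frac{\Lambda_k^2M^2}{n_k}.
$$

By Fact 1(b), $\widetilde O(n_k)$ runs estimate $\mathbb EY$ to error

$$
M\Lambda_kn_k^{-1/2-\beta}\le M\,8^k\Lambda_k\,n^{-1/2-\beta}.
$$

We take medians so that all orders succeed together. Summing over $k$ with (8), the total error is at most $9M\Gamma n^{-1/2-\beta}$. The number of queries is $\sum_k2^k\,\widetilde O(n_k)=\widetilde O(n)$. Solving for $n$ gives both bounds.

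To draw $\omega$, first choose its $k$ nonconstant coordinates. Their distribution is a product distribution conditioned on the size of the set, which dynamic programming samples in $O(dk)$ arithmetic operations. For each chosen coordinate, draw a level from a truncated geometric distribution and a position uniformly.

The factors of $c_\omega/v_\omega$ are computed as in Section 2.2.4. The normalization of $\chi_\omega$ is at most $n^{3k_0/2}$, so polylogarithmically many bits suffice. Both steps use the same rounded test for heaviness, which affects only constants. Each draw and each query therefore takes time $\widetilde O(d)$. ∎

## 3 Comparative Analysis

**Head-to-head (fixed dimension).** The table lists the exponent $p$ in the cost $\epsilon^{-p}$, ignoring logarithms, for the benchmark smoothness $r=4$. Every entry includes the cost of producing a classical number. The last three rows are optimal by Theorem 9.

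| Method | $d=1$ | $d=2$ | $d=3$ | General $d$ |
|---|---|---|---|---|
| Best classical in [LMS22] | $1/2$ | $1$ | $3/2$ | $\min\{d/2,2\}$ |
| Best quantum in [LMS22] | $1$ | $1$ | $1$ | $1$ |
| Quantum solvers in [TCC25] | $\ge1$ | – | – | – |
| Point values, randomized [Bak59] | $2/9$ | $2/5$ | $6/11$ | $2d/(d+8)$ |
| Point values, quantum [Nov01] | $1/5$ | $1/3$ | $3/7$ | $d/(d+4)$ |
| **Theorem 5, deterministic** | $1/5$ | $1/3$ | $3/7$ | $d/(d+4)$ |
| **Theorem 5, randomized** | $2/11$ | $2/7$ | $6/17$ | $2d/(3d+8)$ |
| **Theorem 5, quantum** | $\mathbf{1/6}$ | $\mathbf{1/4}$ | $\mathbf{3/10}$ | $\mathbf{d/(2d+4)}$ |

In one dimension, the quantum algorithm takes time $\widetilde O(\epsilon^{-1/6})$, while every classical algorithm needs $\Omega(\epsilon^{-2/11})$ queries. The absence of a speedup observed in [LMS22, TCC25] is therefore a property of the solvers examined there. In every fixed dimension, the quantum exponent is below the value $1/2$ that the FFT attains only for $d=1$.

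**Size of the speedup.** The deterministic exponent is below $1$ for every $d$. So the $\widetilde O(\epsilon^{-1})$ quantum algorithm of [LMS22] is asymptotically slower than a deterministic classical algorithm with the same input. The ratio of the optimal randomized and quantum exponents is

$$
\frac{2+r/d}{3/2+r/d}\le\frac43 .
$$

For the benchmark it equals $12/11$ in one dimension and tends to $4/3$ as $d$ grows. The quadratic gap between the two random-walk algorithms of [LMS22] does not persist between optimal algorithms.

**Higher-dimensional outlook.** Suppose that $t$ is fixed and $|S|\ge1/\mathrm{poly}(d)$, or that $\alpha t\ge1/8$ and $S$ is any box. Then Theorem 10 gives classical time $\mathrm{poly}(d)\,\widetilde O(\epsilon^{-1})$ and quantum time $\mathrm{poly}(d)\,\widetilde O(\epsilon^{-2/3})$ for the benchmark. Letting $d$ grow in Theorem 9 shows that exponents valid in all dimensions cannot be below $2/3$ and $1/2$ respectively. We do not know whether those values can be reached with polynomial dependence on $d$. We also leave open whether the factor $\Gamma$, which can be large at short times, can be removed from the runtime.

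**Conclusion.** With box integrals as input, the heat benchmark now has matching upper and lower bounds in every fixed dimension, for deterministic, randomized and quantum computation. Most of the improvement comes from using those integrals directly, which leaves only a small remainder for amplitude estimation. The results are asymptotic, and they apply in practice only when box integrals are cheap to evaluate, as the benchmark assumes. Under that assumption a quantum advantage provably exists in every dimension, and it improves the precision exponent by a factor of at most $4/3$.
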